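# A short proof that populated multi-indices form the free multi-Novikov algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruned and Dotsenko proved that the free multi-Novikov algebra is the weight −1 part of the free commutative algebra with commuting derivations. They deduced that the populated multi-indices of regularity structures form free multi-Novikov algebras. We give a short, self-contained proof. Certain symmetric multilinear operations on any multi-Novikov algebra form a commutative algebra with commuting derivations, and evaluating these operations gives the universal homomorphism by an explicit formula. The argument works over any commutative ring and uses no normal forms, trees or dimension counts.

## 1. The theorem

Let $k$ be a commutative unital ring, and let $A$ and $X$ be arbitrary sets. For a $k$-module with bilinear products $\triangleright_a$, $a\in A$, write

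$$(x,y,z)_{ab}=x\triangleright_a(y\triangleright_b z)-(x\triangleright_a y)\triangleright_b z .$$

The module is a *multi-Novikov algebra* if, for all $a,b\in A$, it satisfies

$$(x\triangleright_a y)\triangleright_b z=(x\triangleright_b z)\triangleright_a y, \tag{N1}$$

$$(x,y,z)_{ab}=(y,x,z)_{ab}, \tag{N2}$$

$$(x,y,z)_{ab}=(x,y,z)_{ba}. \tag{N3}$$

Let $C$ be the polynomial algebra in the variables $\partial^\alpha x$, where $x\in X$ and $\alpha\colon A\to\mathbb N$ is finitely supported. We identify $\partial^0x$ with $x$. The algebra $C$ has commuting derivations $\partial_a$ given by $\partial_a(\partial^\alpha x)=\partial^{\alpha+e_a}x$. The products $p\triangleright_a q=p\,\partial_aq$ make it a multi-Novikov algebra, because

$$(p\triangleright_a q)\triangleright_b r=p\,(\partial_aq)(\partial_br),\qquad (p,q,r)_{ab}=pq\,\partial_a\partial_br .$$

Grade $C$ by giving $\partial^\alpha x$ the *weight* $|\alpha|-1$, where $|\alpha|=\sum_a\alpha(a)$. Monomials of weight $-1$ are called *populated*. Their span $P$ contains $X$ and is closed under the products $\triangleright_a$.

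**Theorem (Bruned–Dotsenko).** *$P$ is the multi-Novikov subalgebra of $C$ generated by $X$, and it is the free multi-Novikov algebra on $X$.*

### Previous proofs

For $|A|=1$ the theorem is due to Dzhumadil'daev and Löfwall [DL, Theorem 7.8]. The connection with multi-indices was conjectured by Manchon and made explicit by Linares [Li]. Foissy [F] gives an operadic account of this case.

The general case is proved in [BD, §3], following the strategy of [DL]. That proof has three stages:

1. A double induction rewrites every product in terms of "ordered left-leaning" products.
2. A triple induction reduces these to "normal" products, defined through Knuth's rotation correspondence.
3. Normal products are matched with populated monomials, and dimensions are compared.

There are two related developments. Wang, Guo and Zhang [WGZ] extend the constructions of [DL, BD] to noncommuting derivations. Kolesnikov and Sartayev [KS] prove an embedding theorem for noncommutative Novikov algebras by checking the confluence of a rewriting system, and remark that their method can be adapted to ordinary Novikov algebras.

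### What is new

The contribution of this paper is the proof. We verify the universal property of $P$ directly, by writing down the required homomorphism in formula (7). The rewriting and counting are replaced by one elementary lemma, in which each of (N1), (N2) and (N3) is used once. The proof of the Theorem, in Sections 2–4, uses no outside results and needs no assumption on $k$, $A$ or $X$. Section 5 deduces both multi-index theorems of [BD].

Two ingredients are classical. Formula (3) below is the recursion for symmetric braces [LM, OG]. Its version for several products appears in [BD, §6], where it is used to compare trees with multi-indices after freeness has been proved. The modules $T_n$ below are the Cartan prolongations [S] of the algebra generated by right multiplications. Our observation is that these prolongations form a commutative differential algebra, and that the Theorem follows at once.

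## 2. The set $X$ generates $P$

Let $C^+\subseteq C$ be the unital polynomial subalgebra in the variables $\partial^\alpha x$ with $\alpha\neq0$. It is stable under each $\partial_a$, and its monomials have nonnegative weight. Separating the undifferentiated variables, we write every populated monomial as

$$w\,x_1\cdots x_n,\qquad n\ge1,\quad x_i\in X,\quad w\in C^+\text{ a monomial of weight }n-1. \tag{1}$$

This expression is unique up to the order of the $x_i$.

For all $c,t,v_1,\dots,v_n\in C$, the Leibniz rule gives

$$(\partial_ac)\,t\,v_1\cdots v_n=t\triangleright_a(c\,v_1\cdots v_n)-\sum_{i=1}^n c\,v_1\cdots(t\triangleright_av_i)\cdots v_n. \tag{2}$$

Let $B\subseteq P$ be the multi-Novikov subalgebra generated by $X$, and put

$$E_n=\{c\in C:\ c\,v_1\cdots v_n\in B\text{ for all }v_1,\dots,v_n\in B\}.$$

By definition, $X\subseteq E_0$, $1\in E_1$, and $E_mE_n\subseteq E_{m+n-1}$ for $m\geq1$. By (2), $\partial_aE_n\subseteq E_{n+1}$, so $\partial^\alpha x\in E_{|\alpha|}$. Hence the monomial $w$ in (1) lies in $E_n$, and $w\,x_1\cdots x_n\in B$. Thus $B=P$.

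This argument treats $w$ as the $n$-linear operation $(v_1,\dots,v_n)\mapsto w\,v_1\cdots v_n$. We now construct such operations on an arbitrary multi-Novikov algebra, taking (2) as the definition of the derivative.

## 3. A differential algebra of operations

Fix a multi-Novikov algebra $N$. We consider multilinear maps $N^n\to N$, where for $n=0$ such a map is an element of $N$. Let $f$ be $m$-linear with $m\ge1$, and let $g$ be $n$-linear with $n\geq0$. For $\mathbf u\in N^{m-1}$, $\mathbf v\in N^n$ and $t\in N$, define

$$(f\circ g)(\mathbf u,\mathbf v)=f(\mathbf u,g(\mathbf v)),$$

$$(\nabla_ag)(t,\mathbf v)=t\triangleright_ag(\mathbf v)-\sum_{i=1}^n g(v_1,\dots,t\triangleright_av_i,\dots,v_n). \tag{3}$$

In particular, for $z\in N$, the map $f\circ z$ is $f$ with its last argument set equal to $z$, and

$$(\nabla_az)(t)=t\triangleright_az,\qquad (\nabla_a\nabla_bz)(x,y)=(x,y,z)_{ab}. \tag{4}$$

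The definitions also give

$$\big(\nabla_a(f\circ g)\big)(t,\mathbf u,\mathbf v)=\big((\nabla_af)\circ g\big)(t,\mathbf u,\mathbf v)+(f\circ\nabla_ag)(\mathbf u,t,\mathbf v). \tag{5}$$

Indeed, the two terms $\pm f(\mathbf u,t\triangleright_ag(\mathbf v))$ on the right cancel, and the remaining terms are those on the left.

Define the following modules.

- $T_0=N$.
- $T_1$ is the unital subalgebra of $\operatorname{End}_k(N)$ generated by the right multiplications $\nabla_az$, for $a\in A$ and $z\in N$. It is commutative by **(N1)**.
- For $n\ge2$, $T_n$ consists of the symmetric $n$-linear maps $g$ such that $g(\mathbf v,-)\in T_1$ for all $\mathbf v\in N^{n-1}$.

**Lemma.** *Let $f\in T_m$ with $m\ge1$, and let $g\in T_n$ with $n\ge0$. Then:*

*(a) $f\circ g\in T_{m+n-1}$, and $f\circ g=g\circ f$ if $n\geq1$;*

*(b) $\nabla_ag\in T_{n+1}$, and*

$$\nabla_a(f\circ g)=(\nabla_af)\circ g+f\circ\nabla_ag; \tag{6}$$

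*(c) $\nabla_a\nabla_bg=\nabla_b\nabla_ag$.*

*Proof.* We shall twice use the fact that a function symmetric in each of two overlapping sets of variables is symmetric in their union.

(a) For $n=0$ we are only fixing an argument of $f$, and the claim is clear. For $n\ge1$, the operators $f(\mathbf u,-)$ and $g(\mathbf v,-)$ lie in $T_1$. Their product therefore lies in $T_1$, and they commute:

$$f(\mathbf u,g(\mathbf v,t))=g(\mathbf v,f(\mathbf u,t)).$$

The left side is symmetric in $(\mathbf v,t)$ and the right side is symmetric in $(\mathbf u,t)$. So both are symmetric in all the variables. Thus $f\circ g\in T_{m+n-1}$ and $f\circ g=g\circ f$.

(b) Whenever $\nabla_ag\in T_{n+1}$, the map $f\circ\nabla_ag$ is symmetric by (a), so (5) gives (6) for this $g$ and every $f\in T_m$. It therefore suffices to prove $\nabla_ag\in T_{n+1}$. By (3),

$$(\nabla_ag)(-,\mathbf v)=\nabla_a\big(g(\mathbf v)\big)-\sum_i g(v_1,\dots,v_{i-1},-,v_{i+1},\dots,v_n)\circ\nabla_av_i\ \in T_1 .$$

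So only the symmetry of $\nabla_ag$ is in question. We use induction on $n$, the case $n=0$ being trivial.

Let $n=1$. The submodule $\{g\in T_1:\nabla_ag\in T_2\}$ is closed under composition, by (6) and (a). It contains the identity, since $\nabla_a\mathrm{id}=0$. It contains every generator $\nabla_bz$, by (4) and **(N2)**. Hence it is all of $T_1$.

Let $n\ge2$. For every $z\in N$, the case $n=0$ of (6) gives

$$(\nabla_ag)\circ z=\nabla_a(g\circ z)-g\circ\nabla_az .$$

The right side lies in $T_n$, by (a) and the induction hypothesis. Thus $\nabla_ag$ is symmetric in its first $n$ arguments. By (3) it is also symmetric in its last $n$ arguments. These two sets overlap because $n\ge2$.

(c) Put $\delta=\nabla_a\nabla_b-\nabla_b\nabla_a$. By (4) and **(N3)**, $\delta$ vanishes on $T_0$. Let $n\ge1$ and $z\in N$. By (6), the commutator $\delta$ also satisfies the Leibniz rule. So, by induction on $n$,

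$$(\delta g)\circ z=\delta(g\circ z)-g\circ\delta z=0 .$$

Since $z$ is arbitrary, $\delta g=0$. ∎

Substitution into the last argument is associative. The Lemma therefore shows that

$$T=\bigoplus_{n\ge1}T_n$$

is a commutative associative algebra under $\circ$, with unit $\mathrm{id}$ and commuting derivations $\nabla_a$.

## 4. The universal property

Let $x\mapsto\bar x$ be any map from $X$ to a multi-Novikov algebra $N$. By the Lemma, there is a homomorphism of unital commutative algebras

$$C^+\to T,\qquad w\mapsto\bar w,\qquad \overline{\partial^\alpha x}=\Big(\prod_a\nabla_a^{\alpha(a)}\Big)\bar x\in T_{|\alpha|}.$$

It sends elements of weight $n-1$ into $T_n$. It also satisfies $\overline{\partial_aw}=\nabla_a\bar w$: this holds for the variables by (c), and extends to products by (6).

Define a linear map $\psi\colon P\to N$ on the monomials (1) by

$$\boxed{\ \psi(w\,x_1\cdots x_n)=\bar w(\bar x_1,\dots,\bar x_n).\ } \tag{7}$$

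This is well defined because $\bar w$ is symmetric. Taking $w=1$ gives $\psi(x)=\bar x$.

For $w\in C^+$ of weight $n-1$ and any $p\in P$, we have

$$\psi(w\,x_1\cdots x_{n-1}\,p)=\bar w\big(\bar x_1,\dots,\bar x_{n-1},\psi(p)\big). \tag{8}$$

Indeed, by linearity we may take $p=w'y_1\cdots y_m$ as in (1), and then (8) follows from $\overline{ww'}=\bar w\circ\overline{w'}$.

Now let $p\in P$, and let $q=w\,x_1\cdots x_n$ be as in (1). Then

$$p\triangleright_aq=(\partial_aw)\,x_1\cdots x_n\,p+\sum_{i=1}^n(w\,\partial_ax_i)\Big(\prod_{j\ne i}x_j\Big)p .$$

Apply (8) to each term. Using symmetry and then the definition (3), we obtain

$$\begin{aligned}
\psi(p\triangleright_aq)&=(\nabla_a\bar w)\big(\psi(p),\bar x_1,\dots,\bar x_n\big)+\sum_{i=1}^n\bar w\big(\bar x_1,\dots,\psi(p)\triangleright_a\bar x_i,\dots,\bar x_n\big)\\
&=\psi(p)\triangleright_a\bar w(\bar x_1,\dots,\bar x_n)\\
&=\psi(p)\triangleright_a\psi(q).
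\end{aligned}$$

So $\psi$ is a homomorphism extending $x\mapsto\bar x$. It is the only one, because $X$ generates $P$. This proves the Theorem. ∎

**Remark.** Axiom (N3) was used only for part (c) of the Lemma. Omit (N3) and (c), and let $\alpha$ range over words in $A$, with $|\alpha|$ the length. The same proof then shows that the populated polynomials for noncommuting derivations form the free algebra for (N1) and (N2). This recovers the differential construction of free noncommuting multi-Novikov algebras in [WGZ].

## 5. The two multi-index theorems

Both multi-index theorems of [BD] follow by a change of variables. In this section $k$ is a field of characteristic zero, as in the application to stochastic PDEs. We take $A=\mathbb N^{d+1}$, and $\mathfrak L^-$ is the set indexing the noises.

### General multi-indices

These are the monomials in variables $z_{(\mathfrak l,\alpha)}$, where $\mathfrak l\in\mathfrak L^-$ and $\alpha\colon A\to\mathbb N$ is finitely supported. The products are $p\triangleright_{\mathbf n}q=p\,D^{(\mathbf n)}q$ for $\mathbf n\in A$, where $D^{(\mathbf n)}$ is the derivation with

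$$D^{(\mathbf n)}z_{(\mathfrak l,\alpha)}=(\alpha(\mathbf n)+1)\,z_{(\mathfrak l,\alpha+e_{\mathbf n})}.$$

A monomial $\prod_j z_{(\mathfrak l_j,\alpha_j)}$ is populated if $\sum_j(1-|\alpha_j|)=1$.

**Corollary 1** ([BD, §2]). *The populated general multi-indices span the free multi-Novikov algebra on $\mathfrak L^-$.*

*Proof.* Take $X=\mathfrak L^-$ and write $\alpha!=\prod_{\mathbf n}\alpha(\mathbf n)!$. The isomorphism of polynomial algebras given by $\partial^\alpha\mathfrak l\mapsto\alpha!\,z_{(\mathfrak l,\alpha)}$ carries $\partial_{\mathbf n}$ to $D^{(\mathbf n)}$. It maps $P$ onto the span of the populated multi-indices. ∎

### SPDE multi-indices

Let $\mathcal A$ be the unital associative algebra generated by letters $[\mathbf n]$, for $\mathbf n\in A$, and by $d_0,\dots,d_d$, subject to

$$[\mathbf n][\mathbf m]=[\mathbf m][\mathbf n],\qquad d_id_j=d_jd_i,\qquad d_i[\mathbf n]-[\mathbf n]d_i=n_i[\mathbf n-e_i].$$

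The last right-hand side is zero if $n_i=0$. SPDE multi-indices are polynomials in symbols $z_{(\mathfrak l,\omega)}$ that depend linearly on $\omega\in\mathcal A$. In other words, they form the symmetric algebra of $\bigoplus_{\mathfrak l\in\mathfrak L^-}\mathcal A$.

The products are again $p\triangleright_{\mathbf n}q=p\,D^{(\mathbf n)}q$, now for the derivations

$$D^{(\mathbf n)}z_{(\mathfrak l,\omega)}=z_{(\mathfrak l,[\mathbf n]\omega)}.$$

For words $\omega_j$, the monomial $\prod_jz_{(\mathfrak l_j,\omega_j)}$ is populated if $\sum_j(1-\ell(\omega_j))=1$, where $\ell$ counts the letters of the form $[\mathbf n]$. The relations of $\mathcal A$ are homogeneous for $\ell$.

**Corollary 2** ([BD, §4]). *The populated SPDE multi-indices span the free multi-Novikov algebra on $\mathbb N^{d+1}\times\mathfrak L^-$.*

*Proof.* The linear operators $[\mathbf n]\mapsto n_i[\mathbf n-e_i]$ commute with one another. So $\mathcal A$ is the enveloping algebra of a semidirect product of two abelian Lie algebras, with bases $\{[\mathbf n]\}$ and $\{d_i\}$.

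By the Poincaré–Birkhoff–Witt theorem, the ordered monomials in a basis of a Lie algebra form a basis of its enveloping algebra. Hence $\mathcal A$ has the basis

$$\omega_{\alpha,\kappa}=\Big(\prod_{\mathbf n}[\mathbf n]^{\alpha(\mathbf n)}\Big)d_0^{\kappa_0}\cdots d_d^{\kappa_d},$$

where $\alpha\colon A\to\mathbb N$ is finitely supported and $\kappa\in\mathbb N^{d+1}$. This basis satisfies $[\mathbf n]\,\omega_{\alpha,\kappa}=\omega_{\alpha+e_{\mathbf n},\kappa}$ and $\ell(\omega_{\alpha,\kappa})=|\alpha|$.

Take $X=\mathbb N^{d+1}\times\mathfrak L^-$. Then $\partial^\alpha(\kappa,\mathfrak l)\mapsto z_{(\mathfrak l,\omega_{\alpha,\kappa})}$ defines an isomorphism of polynomial algebras that carries $\partial_{\mathbf n}$ to $D^{(\mathbf n)}$. It maps $P$ onto the span of the populated SPDE multi-indices. ∎
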